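\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{assump}[prop]{Assumptions}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MQ}{\mathbb{Q}}
\newcommand{\MP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lx}{\lessapprox}
\newcommand{\ts}{\tilde\sigma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\title{On the time of existence of planar solutions of the Euler-Korteweg system}
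\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Near a stable constant state, and in dimension at least $3$, solutions of the Euler-Korteweg system are known to live for a time $c/\delta$, where $\delta$ measures the rotational part of the initial velocity. We consider the remaining dimension $d=2$ and obtain a much longer time. For small localized data whose vorticity is compactly supported and bounded by $\delta$, the time of existence is at least $\delta^{-3+\kappa}$, with $\kappa>0$ arbitrarily small. The bound does not depend on the irrotational part, and the capillary coefficient is arbitrary.
\end{abstract}

\section{Introduction}
We study the Cauchy problem
\begin{equation}\label{EK}
\left\{\begin{array}{l}
\p_t\rho+\dv(\rho u)=0,\\
\p_tu+u\cdot\n u+\n\mu=0,\qquad \mu=g(\rho)-K(\rho)\Delta\rho-\frac12K'(\rho)|\n\rho|^2,\\
(\rho,u)|_{t=0}=(\rho_0,u_0),
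\end{array}\right.
\end{equation}
on $\R^d$, where $g$ and $K>0$ are smooth on $(0,\infty)$. The local theory is due to Benzoni-Gavage, Danchin and Descombes. The following weak form is enough here.
\begin{theo}[\cite{BDD}]\label{locWP}
Let $\alpha>0$, $s>d/2+1$, $(\rho_0-\alpha,u_0)\in H^{s+1}\times H^s$ and $\inf\rho_0>0$. Then \eqref{EK} has a unique local solution with $(\rho-\alpha,u)\in C_t(H^{s+1}\times H^s)$. It can be continued as long as $\log\rho,\n\rho,\n^2\rho$ and $\n u$ remain bounded.
\end{theo}
Assume $g'(\alpha)>0$, and let $\MQ=\Delta^{-1}\n\dv$, $\MP=I-\MQ$. For $d\geq3$ and small localized data, Audiard \cite{Aud} proved that the time of existence is at least $c/\|\MP u_0\|$, for a suitable norm. Sun \cite{Sun} then showed that for $d=3$ one may use the $H^s$ norm, $s>5/2$. Both proofs need a decay rate that is integrable in time, which is not available in the plane. Our result is that for $d=2$ there is still a bound that depends only on the rotational part, and that it is almost the cube of the previous one.

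\begin{theo}\label{main}
Let $d=2$ and $g'(\alpha)>0$. There is an integer $N$ with the following property. For any $\kappa,R_0>0$ there exists $\ve_0>0$ such that, if
$$\|\la x\ra^N(\rho_0-\alpha,u_0)\|_{H^N}\leq\ve_0,\qquad \operatorname{supp}(\curl u_0)\subset\{|x|\leq R_0\},$$
then the solution of \eqref{EK} exists on $[0,T)$ with
$$T\geq\|\curl u_0\|_{L^\infty}^{-3+\kappa}.$$
\end{theo}
Theorem \ref{thd2} gives a version with weaker decay assumptions. When $\curl u_0=0$ the solution is global. We know of no published proof of this planar case, so the argument below includes it. We do not claim that the exponent $3$ is optimal. The natural conjecture is that these solutions are global, and we have neither proved nor disproved it.

\paragraph{Strong solutions}
For data of total size $\ve$, Benzoni-Gavage and Chiron \cite{BC} obtained the time $c/\ve$ in every dimension. For planar irrotational flows, Strichartz estimates give a time almost $\ve^{-2}$: see B\'ethuel, Danchin and Smets \cite{BDS} for $K=1/\rho$, and Kurabe, Takada and Yoshizawa \cite{KTY} for general $K$. Global irrotational solutions for $d\geq3$ were constructed by Audiard and Haspot \cite{AH}, after the work of Gustafson, Nakanishi and Tsai \cite{GNT1,GNT3} on the Gross-Pitaevskii equation.

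With a vorticity of size $\delta$, the time $c/\delta$ of \cite{Aud,Sun} was also obtained by Ionescu and Lie \cite{IL} for the Euler-Maxwell system, and by Hou and Yin \cite{HY} for planar Chaplygin gases. It is the time scale of the incompressible Euler equations. In view of the recent blow up results for the latter (see \cite{ABC,Zheng}), a better power is not expected for $d\geq3$.

\paragraph{Travelling waves}
The planar system has travelling waves of arbitrarily small energy \cite{AudTW}. Small data therefore do not disperse in general, and our decay estimates rely on localization.

\paragraph{The planar system with a small vorticity}
There are two regimes. Up to $t_1=\delta^{-9/10}$ the vorticity stays smooth, and the sound waves leave its support. At $t_1$ we delete $\MP u$, and we show that the resulting \emph{reference solution} is global and decays essentially like $1/t$. The point is that collinear waves are not resonant. Thus each quadratic term is the sum of a term removed by a normal form \cite{Shatah} and of a null form \cite{Klai}, which is controlled by the rotation field. Related uses of angular regularity appear in \cite{DIPP,GHN,Wang}.

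After $t_1$ we compare the true solution with the reference one, as Sun \cite{Sun} does from the initial time. For $t\gg1/\delta$ we have no useful bound on any derivative of the vorticity, nor on $\|\n u\|_\infty$. We only use that $\curl u/\rho$ is transported. The energy is built on time derivatives of the density, and the terms that contain $\n\MP u$ are removed by corrections, in the spirit of \cite{HITW}. The remaining interactions are controlled by a Morawetz estimate centered on the particles that carry the vorticity. Averaging over the centers is an idea from \cite{CKSTT}.

The exponent can be guessed as follows. Once the incompressible pressure is subtracted, as in Lighthill's theory \cite{Light}, the vortex is a source of sound of size $\delta^3$. In time $T$ it creates a wave of size $M=\delta^3T^{1/2}$. By Strichartz estimates, this wave is perturbative while $T^{1/2}M\ll1$.

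\paragraph{Organization of the article}
Section \ref{secnot} contains the notations and the linear estimates, and section \ref{secenergy} the energy identities. The reference solution is constructed in section \ref{secref}, and theorem \ref{main} is proved in section \ref{secd2}. The high order energy estimate and the normal form are left to the appendices.

\section{Notations and functional spaces}\label{secnot}
\paragraph{Constants and inequalities}
We may assume $\kappa\leq1/10$. We choose, in this order, large absolute integers $k_0\ll J$ and $N=4J+1$, then $\eta>0$ small depending on $\kappa$ and $J$, and finally $\ve$. Constants in $\lesssim$ are independent of $\ve$ and $\delta$. The symbol $\lx$ allows a further factor $t^{C\eta}$ in section \ref{secref}, and $\delta^{-C\eta}$ in section \ref{secd2}, with $C$ absolute.

\paragraph{Vector fields and multipliers}
Let $\Omega=x_1\p_2-x_2\p_1$. We denote by $\Gamma^{\leq k}$ the family of products of at most $k$ fields among $\p_1,\p_2,\Omega$. The $P_\lambda$, $\lambda\in2^{\mathbb Z}$, are radial Littlewood-Paley projections, and $P'_\lambda$ is a sum of neighbouring ones with $P_\lambda'P_\lambda=P_\lambda$.

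A \emph{multiplier} $m(D)$ has a symbol with $|\n^km|\lesssim|\xi|^{-k}$ for all $k$. This class is stable under commutation with $\Omega$. Multipliers are bounded on $L^p$ with an $A_p$ weight, $1<p<\infty$ \cite[chapter V]{Stein}, in particular on $\la x\ra^{-s}L^2$ for $|s|<1$. We also use Hardy's inequality $\|P_{\leq\lambda}h\|_2\lesssim\lambda^s\||x|^sh\|_2$, $0\leq s<1$.

\paragraph{Reformulation of the equations}
\begin{assump}\label{ass}
After rescaling and translating time, $\alpha=1$, $g(1)=0$, $K(1)=g'(1)=1$, and the data are given at $t=1$. We assume
$$\|\la x\ra^{1-\eta}\Gamma^{\leq N}(\rho_0-1,\n\rho_0,\MQ u_0)\|_2+\|u_0\|_{H^N}\leq\ve,$$
and that $\curl u_0$ is supported in $|x|\leq R_0$, with $\|\curl u_0\|_\infty\leq\delta\leq\ve^{200}$.
\end{assump}
The data of theorem \ref{main} (with $N+1$ in place of $N$) satisfy these assumptions if $\ve_0\ll\ve^{200}$.

Write $u=\n\phi+v$ with $v=\MP u$, and set $\omega=\curl u$, $D_t=\p_t+u\cdot\n$. Since $u\cdot\n u=\n|u|^2/2+\omega u^\perp$,
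\begin{equation}\label{vort}
D_t(\omega/\rho)=0,\qquad \p_tv=-\MP(\omega u^\perp).
\end{equation}
Thus $\|\omega\|_{L^1\cap L^\infty}\lesssim\delta$ while $|\log\rho|\leq1$. Moreover $\int\omega=0$, because $v\in L^2$ and $\omega$ has compact support.

Let $n=\rho-1$, $H=|D|\la D\ra$ and $z=\la D\ra n-i|D|^{-1}\dv u$. Then $n$ and $\n\phi$ are images of $z,\bar z$ by multipliers, and
\begin{equation}\label{eqz}
(\p_t+iH)z=-\la D\ra\dv(nu)-i|D|\Big(\frac{|u|^2}2+\mu-(1-\Delta)n\Big)+i|D|^{-1}\dv(\omega u^\perp).
\end{equation}
The first two terms have the form $|D|\sum m_j(D)N_j$. Here the $N_j$ are smooth functions of $\n^{\leq2}(n,u)$ that vanish to second order at $0$.

\paragraph{Dispersive estimates}
\begin{theo}[\cite{GNT1}]\label{disp}
For $d=2$ and $2\leq p<\infty$, $\|e^{-itH}h\|_p\lesssim|t|^{-1+2/p}\|h\|_{p'}$. Moreover $\|e^{-itH}h\|_{L^q_tL^p_x}\lesssim\|h\|_2$ if $1/q+1/p=1/2$.
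\end{theo}
We set $\cS=L^\infty_tL^2_x\cap L_t^{2/(1-2\eta)}L_x^{1/\eta}$, which embeds in $L^4_{t,x}$.

We have $|\n H|\geq\la\xi\ra$ and $|\n^kH|\lesssim\la\xi\ra|\xi|^{1-k}$. By non stationary phase, the kernel $\mathcal K$ of $e^{\pm itH}m(D)P_\lambda$ satisfies, for every $k$,
\begin{equation}\label{kernel}
|\mathcal K(x)|\lesssim_k\lambda^2(\lambda|x|+\lambda t)^{-k}\quad\text{if }|x|\leq3t/4\text{ or }|x|\geq C_1t\la\lambda\ra.
\end{equation}

\begin{lemma}\label{angular}
Let $\lambda t\gtrsim1$ and $R\gtrsim\max(1,1/\lambda)$. If $h$ is supported in $|x|\leq\min(R,t/4)$, then
$$\|e^{-itH}m(D)P_\lambda h\|_\infty\lesssim\min\Big(\sqrt{\frac\lambda t},\ \frac1t\sqrt{\frac{R\la\lambda\ra}\lambda}\Big)\|\Omega^{\leq2}h\|_2.$$
\end{lemma}
\begin{proof}
For $|x|\leq t/2$, \eqref{kernel} with $k=2$ gives the better bound $t^{-1}\|h\|_2$. Let $|x|\geq t/2$, and use polar coordinates $(r,\vartheta)$ for $\xi$, with the angle measured from $x$. Write $1=\chi_++\chi_-$, where $\chi_\pm(\vartheta)$ vanishes near $\cos\vartheta=\mp1$. We must bound $\int e^{\pm i|x|r-itH(r)}G_\pm(r)dr$, with
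$$G_\pm(r)=r\int e^{i|x|r(\cos\vartheta\mp1)}\chi_\pm\,m\,\widehat{P_\lambda h}\,d\vartheta.$$
Van der Corput's lemma in $\vartheta$ gives $\|G_\pm\|_{L^2(dr)}\lesssim t^{-1/2}\|\Omega^{\leq1}h\|_2$. On the exponential, $\p_r$ acts as $-\frac{\cos\vartheta\mp1}{r\sin\vartheta}\p_\vartheta$, and this coefficient is smooth on the support of $\chi_\pm$. After an integration by parts we get $\|G'_\pm\|_2\lesssim Rt^{-1/2}\|\Omega^{\leq2}h\|_2$.

The first bound follows from the Cauchy-Schwarz inequality. For the second one, use $\|\widehat{G_\pm}\|_1^2\lesssim\|G_\pm\|_2\|G_\pm'\|_2$ and van der Corput's lemma in $r$, with $H''\sim\lambda/\la\lambda\ra$.
\end{proof}

\paragraph{Local decay along slow paths}
Let $Y(t,y)$ be a family of paths with $|\p_tY|\leq1/4$, on a time interval of length at most $T$, $T\geq2$. Given a probability measure $\nu$, set
\begin{equation}\label{weight}
w(t,x)^2=\int\la x-Y(t,y)\ra^{-1}d\nu(y),
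\end{equation}
$$\|h\|_\cX=\|h\|_{L^\infty L^2}+\|wh\|_{L^2L^2},\qquad \cY=L^1L^2+wL^2L^2,$$
so that $\iint|h_1h_2|\leq\|h_1\|_\cX\|h_2\|_\cY$. We have $w\leq1$, $|\n^kw|\lesssim w$ and $w(x)\lesssim\la x-x'\ra w(x')$. Being an average of translates of an $A_1$ weight, $w^2$ is uniformly in $A_1$. Hence multipliers are bounded on $\cX$ and on $\cY$.
\begin{lemma}\label{locdecay}
If $t_1$ is the initial time,
$$\|h\|_\cX+\|h\|_\cS\lesssim(\log T)^C\big(\|h(t_1)\|_2+\|(\p_t+iH)h\|_\cY\big).$$
\end{lemma}
\begin{proof}
Fix one path, and let $\chi(\xi)$ localize to $|\xi|\sim\lambda$, $|\xi_1|\geq|\xi|/2$. There $|\p_1H|\geq\la\xi\ra/2$, so
$$\Big|\int e^{i\xi_1(Y_1(t)-Y_1(s))-i(t-s)H}\chi^2d\xi_1\Big|\lesssim\lambda\big\la\lambda\la\lambda\ra(t-s)\big\ra^{-2}.$$
By Plancherel's identity in $x_2$, a $TT^*$ argument and Schur's test,
$$\sup_c\|(e^{-itH}\chi(D)h_0)(c+Y_1(t),x_2)\|_{L^2_{t,x_2}}\lesssim\la\lambda\ra^{-1/2}\|h_0\|_2.$$
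We integrate the square over $|c|\leq R$, argue likewise with $\xi_2$, and sum over dyadic $R\leq T$ and $\lambda\geq1/T$. Lower frequencies are handled by Bernstein's inequality, and the region $|x-Y|\geq T$ by $L^2$ conservation. Averaging over the paths, $\|we^{-itH}h_0\|_{L^2L^2}\lesssim(\log T)^C\|h_0\|_2$.

Sources in $L^1L^2$ are then treated by Minkowski's inequality. For sources in $wL^2L^2$, the bound in $\cS$ follows by duality and the Christ-Kiselev lemma \cite{CK}, since the time exponents exceed $2$. For the weighted bound, split $\{s<t\}$ into $O(\log T)$ families of dyadic squares with disjoint projections, and a part where $t-s\leq2$. The last part is trivial because $w\leq1$.
\end{proof}

\section{Energy estimates}\label{secenergy}
\paragraph{High total energy estimate}
Set $a=\sqrt{\rho K}$, $l=\int_1^\rho\sqrt{K(s)/s}\,ds$ and $\cV=(l,\n l,\n\phi,v,\n v)$. We use the norms $\|h\|_{(s)}=\|(1+\Delta^2+|\Omega|)^{s/4}h\|_2$ and
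$$\beta_0=\|\Gamma^{\leq5}\cV\|_\infty,\qquad\beta_1=\|\n\cV\|_{W^{1,\infty}}+\|\la x\ra^{-1}\cV\|_\infty.$$
\begin{prop}\label{totenergy}
Let $s=4J$. If on $[t_0,t]$ the quantity $\beta_0$ is small and $\omega$ is supported in $|x|\leq R_0+1$, then
$$\|\cV(t)\|_{(s)}\lesssim\|\cV(t_0)\|_{(s)}\Big(1+\int_{t_0}^t\beta_0\Big)^{2s}\exp\Big(C\int_{t_0}^t\beta_1\Big).$$
\end{prop}
The proof is in appendix \ref{appenergy}. It matters that $\beta_0$ is not in the exponential, since we only get the sharp decay rate for $\beta_1$.

\paragraph{Identities without derivatives of the vorticity}
Let $\ell=\log\rho$, $\sigma=\p_t\ell$ and $F=\tr((\n u)^2)$. From $D_t\ell=-\dv u$ and $D_tu=-\n\mu$ we get, with summation over repeated indices,
\begin{gather}
\p_t\sigma+2u\cdot\n\sigma+u_iu_j\p_{ij}\ell=\Delta\mu+\n\ell\cdot\n\mu+F,\label{eqsigma}\\
D_tF=-2\p_iu_j\p_{ij}\mu-2\tr((\n u)^3).\label{eqF}
\end{gather}
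View $A=a^2$ as a function of $\ell$, and let $c^2=\rho g'(\rho)$. Then $\mu=g-A\Delta\ell-\frac12(A+A')|\n\ell|^2$. The terms of order at least $3$ in $\sigma$ in $(\Delta+\n\ell\cdot\n)\p_t\mu$ are
$$-A\Delta^2\sigma-(3A'+2A)\n\ell\cdot\n\Delta\sigma.$$
The gauge $\varphi=\rho a$ satisfies $2(\varphi A)'/\varphi=3A'+2A$. The time derivative of \eqref{eqsigma} therefore reads
\begin{equation}\label{eqtop}
\p_t^2\sigma+2u\cdot\n\p_t\sigma+\varphi^{-1}\Delta(\varphi a^2\Delta\sigma)-\varphi^{-1}\dv(\varphi c^2\n\sigma)=\p_tF+\mathcal R.
\end{equation}
With $\cP=(\n\ell,\n^2\ell,\sigma)$, the remainder $\mathcal R$ is a sum of terms
$$\cP\,\n^{\leq2}\cP,\qquad\n\cP\,\n\cP,\qquad u\,u\,\n^2\cP,\qquad u\,\n u\,\n^{\leq1}\cP,$$
whose coefficients are smooth functions of $(\ell,\cP,u)$.

\section{The reference solution}\label{secref}
Let $t_1=\delta^{-9/10}$ ($t_1=\infty$ if $\delta=0$). The reference solution $(\rho_*,u_*)$ equals $(\rho,u)$ for $t<t_1$. For $t\geq t_1$ it is the irrotational solution with data $(\rho,\MQ u)(t_1)$. In this section $T\geq1$ is dyadic and $I_T=[T,2T]$.
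\begin{theo}\label{thref}
Under assumptions \ref{ass}, the reference solution is global. The family $B=\n^{\leq10}(\log\rho_*,u_*)$ satisfies $\|B\|_2\lesssim1$, $\|B\|_\infty\lx t^{-3/5}$ and
$$\int_{I_T}\|\n B\|_\infty\lesssim\sqrt\ve,\qquad\int_{I_T}\|B\|_\infty\lx1,\qquad\|B\|_{L^2(I_T;L^\infty(|x|\leq T/2))}\lx T^{-3/5}.$$
\end{theo}
We drop the stars in this section. Note that $z$ is continuous at $t_1$ and satisfies \eqref{eqz} at all times.

\subsection{The bootstrap argument}
Let $f=e^{itH}z$ and $\ve_1=\sqrt\ve$. Initially $\|\la x\ra^{1-\eta}\Gamma^{\leq k_0}f(1)\|_2\lesssim\ve$. We assume on an interval $[1,t_*]$, to which the $I_T$ are restricted, that
\begin{equation}\label{boot}
\left\{\begin{array}{l}
\|\la x\ra^{3/5}\Gamma^{\leq k_0}f\|_2\leq\ve_1,\\
\|\Gamma^{\leq k_0}(z-e^{-itH}f(T))\|_{\cS(I_T)}\leq\ve_1T^{-3/5},\\
\|\omega\|_{H^{k_0}}\leq\ve t^{-11/10},\qquad\operatorname{supp}\omega\subset\{|x|\leq R_0+1\},
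\end{array}\right.
\end{equation}
and we improve these bounds. As usual we may regularize the data, so that all norms are finite and continuous in time, apart from the deletion of $\omega$ at $t_1$. Angular regularity persists by taking difference quotients in the energy estimate. The weight $\la x\ra^{1-\eta}$ persists by the local conservation of energy.

\emph{Convention.} Applying $\Gamma$ to the expressions below produces expressions of the same form. Each estimate derived from \eqref{boot} therefore also holds with $\Gamma^{\leq k_0-C}$ applied to the function. The absolute constant $C$ increases finitely many times, and $k_0$ is larger than all of them. In particular, estimates at frequency $\lambda$ come with a large negative power of $\la\lambda\ra$. We use it without comment to sum over high frequencies.

\paragraph{First consequences}
Theorem \ref{disp}, used for $p<5$, and Sobolev embeddings give
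\begin{equation}\label{easy}
\|z\|_4\lesssim\ve_1t^{-1/2},\qquad\|m(D)z\|_p\lx\ve_1t^{-3/5}\quad(5\leq p\leq\infty).
\end{equation}
By the Biot-Savart law, $|v|\lesssim\ve t^{-11/10}\la x\ra^{-2}$. We write \eqref{eqz} as
$$(\p_t+iH)z=|D|Q[z,z]+\mathcal N.$$
Here $Q$ is a sum of terms $m_0(D)(m_1(D)\n^{\leq2}z^\pm\cdot m_2(D)\n^{\leq2}z^\pm)$, with $z^\pm\in\{z,\bar z\}$. The term $\mathcal N$ collects the cubic terms and those containing $v$. Using Bernstein's inequality for the compactly supported $\omega u^\perp$, we get
\begin{equation}\label{source}
\|P_\lambda\mathcal N\|_2\lx\ve\lambda t^{-17/10},\qquad\|P_\lambda(\p_t+iH)z\|_2\lesssim\ve\lambda/t.
\end{equation}
Hence
\begin{equation}\label{LF}
\|P_{\leq\lambda}f\|_2\lesssim\ve(\lambda^{1-\eta}+\lambda\log t).
\end{equation}

\paragraph{Outgoing part and remainder}
Let $\chi$ be a radial cutoff, equal to $1$ for $|x|\leq1$ and supported in $|x|\leq2$. On $I_T$ we write $z=z_L+z_R$, where
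$$z_L=\sum_{\lambda\geq T^{-3/5}}z_\lambda,\qquad z_\lambda=e^{-itH}P'_\lambda\big(\chi(8x/T)P_\lambda f(T)\big).$$
By \eqref{boot}, \eqref{LF}, the Strichartz estimates and \eqref{kernel},
\begin{equation}\label{zR}
\|z_R\|_{\cS(I_T)}\lx\ve_1T^{-3/5},\qquad\|m(D)z_\lambda\|_{L^\infty(|x|\leq T/2)}\lesssim\ve_1T^{-10}.
\end{equation}
Split $\chi(8x/T)P_\lambda f(T)=\sum_Rh_{\lambda,R}$ with radial cutoffs, where $R$ is dyadic and $\max(1,1/\lambda)\leq R\leq T$. The first piece lives in $|x|\leq R$, and the others in $|x|\sim R$. We have $\|h_{\lambda,R}\|_2\lesssim\ve_1R^{-3/5}$, by Hardy's inequality for the first piece. We also have $\|h_{\lambda,R}\|_2\lx\ve_1\lambda$.

Now $\min(\lambda,R^{-3/5})$ is at most $\lambda^{1/6}R^{-1/2}$, and at most $\lambda^{7/12}R^{-1/4}$. Lemma \ref{angular} and interpolation with $L^2$ give
\begin{gather}
\|z_\lambda\|_\infty\lesssim\ve_1T^{-1}\lambda^{-1/2},\qquad\|z_\lambda\|_4\lx\ve_1T^{-1/2}\lambda^{1/3},\label{sharp}\\
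\|z_\lambda\|_\infty\lx\ve_1\min(\lambda^{3/2}T^{-1/2},\lambda^{-1/3}T^{-1})\leq\ve_1\min(T^{-10/11},\lambda T^{-7/11}).\label{zL}
\end{gather}
The same bounds hold for $m(D)z_\lambda$. With \eqref{source} and the $L^4_{t,x}$ bound on $z_R$, we deduce
\begin{equation}\label{direct}
\begin{aligned}
\|P_\lambda(|D|Q[z_R,z_R]+\mathcal N)\|_{L^1(I_T;L^2)}&\lx\ve\lambda T^{-7/10},\\
\|P_\lambda|D|(Q[z_L,z_R]+Q[z_R,z_L])\|_{L^1(I_T;L^2)}&\lx\ve\lambda T^{-28/55}.
\end{aligned}
\end{equation}

\subsection{The dispersive estimates}
The following lemma is proved in appendix \ref{appnf}.
\begin{lemma}\label{nf}
Let $y_1,y_2$ have frequencies of size $\lambda_1,\lambda_2$, with $(\p_t\pm iH)y_1=0$ and $(\p_t\pm iH)y_2=G_2$ (the signs are independent). Then
$$P_\lambda|D|Q[y_1,y_2]=(\p_t+iH)\mathcal B[y_1,y_2]-\mathcal B[y_1,G_2]+\mathcal W,$$
where, for $1/p=1/p_1+1/p_2\leq1$ and $\Lambda=\max(\lambda,\lambda_1,\lambda_2)$,
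\begin{align*}
\|\mathcal B[h_1,h_2]\|_p&\lesssim\frac{\la\Lambda\ra^C}{\lambda_1\lambda_2}\|h_1\|_{p_1}\|h_2\|_{p_2},\\
\|\mathcal W\|_p&\lesssim\frac{\la\Lambda\ra^C}{\lambda_1\lambda_2}\Big(\frac{\|\Omega^{\leq1}y_1\|_{p_1}}T+\|\n y_1\|_{L^{p_1}(|x|\leq T/2)}\Big)\|\Omega^{\leq1}y_2\|_{p_2}.
\end{align*}
\end{lemma}

\paragraph{Bounds in $\cS$}
We claim that
\begin{equation}\label{incr}
\|z-e^{-itH}f(T)\|_{\cS(I_T)}\lx\ve T^{-7/11}.
\end{equation}
Output frequencies below $1/T$ are controlled by \eqref{source}. By \eqref{LF} and \eqref{zL}, $Q[z_L,P_{<1/T}z_R]$ is $\lx\ve T^{-10/11}$ in $L^1L^2$. In view of \eqref{direct}, it remains to treat $P_\lambda|D|Q[y_1,y_2]$ with $y_1=z^\pm_{\lambda_1}$, $y_2=P_{\lambda_2}z_L^\pm$ or $P_{\lambda_2}z_R^\pm$, and all frequencies at least $1/T$.

By \eqref{zL}, $\|y_1\|_\infty\lx\ve_1\lambda_1T^{-7/11}$. Moreover $\|y_2\|_2\lx\ve_1\lambda_2$, and $\|y_2\|_\infty\lx\ve_1\lambda_2T^{-3/5}$ by \eqref{zL} or Bernstein's inequality. By interpolation and \eqref{source},
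$$\|y_2\|_{\cS(I_T)}+\|G_2\|_{L^1(I_T;L^2)}\lx\ve_1\lambda_2.$$
Apply lemma \ref{nf} with $p_1=\infty$. Then $\mathcal B[y_1,y_2]$ is $\lx\ve T^{-7/11}$ in $\cS$, and $\mathcal B[y_1,G_2]$ and $\mathcal W$ obey the same bound in $L^1L^2$. The sums over frequencies cost logarithms. This proves \eqref{incr}.

\paragraph{Weighted bounds}
Let $R$ be large and let $T_R\sim R^{99/100}$ be dyadic. For $t\leq T_R$ and $R^{-1+\eta}\leq\lambda\ll R^{1/100}$, \eqref{kernel} gives
\begin{equation}\label{speed}
\|e^{\pm itH}m(D)P_\lambda h\|_{L^2(|x|\geq R)}\lesssim\|h\|_{L^2(|x|\geq R/2)}+R^{-10}\|h\|_2.
\end{equation}
We apply this to $f$, with $R/2$ in place of $R$. Lower frequencies are handled by Hardy's inequality, and higher ones by regularity. This yields $\|(n,u)\|_{L^2(|x|\geq R/2)}\lesssim\ve_1R^{-3/5+\eta}$. The Sobolev inequality in polar coordinates,
$$\|h\|_{L^\infty(|x|\geq R/2)}\lesssim R^{-1/2}\|\Gamma^{\leq2}h\|_{L^2(|x|\geq R/2)},$$
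then gives $\|N_j\|_{L^2(|x|\geq R/2)}\lesssim\ve R^{-17/10+2\eta}$. The term $\omega u^\perp$ vanishes in this region. We insert these bounds in the Duhamel formula for \eqref{eqz} and use \eqref{speed}, or \eqref{source} if $\lambda\gtrsim R^{1/100}$. The result is
\begin{equation}\label{early}
\|P_\lambda(f(t)-f(1))\|_{L^2(|x|\geq R)}\lesssim\ve\lambda R^{-7/10},\qquad t\leq T_R,\ \lambda\geq R^{-1+\eta}.
\end{equation}
We use \eqref{LF} for the lower frequencies, and we sum \eqref{incr} over $T\geq T_R$. For all $t$ this gives $\|f(t)\|_{L^2(|x|\geq R)}\lesssim\ve R^{-63/100+C\eta}$. Also $\|f\|_2\lesssim\ve$ by \eqref{incr}. Thus
\begin{equation}\label{weighted}
\|\la x\ra^{5/8}f\|_2\lesssim\ve.
\end{equation}

\paragraph{Decay of the low frequencies}
Suppose that for some $b\in[1/3,1/2]$ we have $\|z_\lambda\|_4\lx\ve_1T^{-1/2}\lambda^b$ for all $T,\lambda$. We claim that
\begin{equation}\label{iter}
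\|h_{\lambda,R}\|_2\lx\ve_1\lambda(\lambda R)^{-b},\qquad\lambda\leq1.
\end{equation}
By \eqref{LF} we may assume that $R$ is large and $\lambda\gg R^{-1+\eta}$. We estimate $P_\lambda f(T)$ on $|x|\gtrsim R$. The data and the times $t\leq T_R$ are acceptable by \eqref{early}. On $I_{T'}$ with $T_R\leq T'<T$, the terms \eqref{direct} are acceptable because $\frac{28}{55}\cdot\frac{99}{100}>\frac12$.

There remains $P_\lambda|D|Q[z_{\lambda_1},z_{\lambda_2}]$ on $I_{T'}$. We bound its contribution either directly, or by lemma \ref{nf} with $G_2=0$, in both cases in $L^4\times L^4$. It is
$$\lx\ve(\lambda_1\lambda_2)^b\min\Big(\lambda,\frac1{T'\lambda_1\lambda_2}\Big)\leq\ve\lambda(\lambda T')^{-b}.$$
If $T'\la\lambda_1\ra\gtrsim R$, a spare factor $\la\lambda_1\ra^{-1}$ allows us to replace $T'$ by $R$. Otherwise \eqref{kernel} applies both to $z_{\lambda_1}$ and to $e^{itH}m_0(D)P_\lambda$, and the contribution is $O(\ve R^{-5})$ on $|x|\gtrsim R$. This proves \eqref{iter}.

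By \eqref{sharp} we can take $b=1/3$. Then \eqref{iter} and lemma \ref{angular} give
$$\|z_\lambda\|_4\lx\ve_1T^{-1/2}\lambda^{1/2}\sum_R(\lambda R)^{-1/12}.$$
So we can take $b=1/2$, and a last use of lemma \ref{angular} gives
\begin{equation}\label{flat}
\|m(D)z_L\|_\infty\lx\ve_1/T.
\end{equation}

\paragraph{End of proof}
By \eqref{zR}, $\|m(D)z_R\|_{L^2(I_T;L^\infty)}\lx\ve_1T^{-3/5}$. Together with \eqref{easy}, \eqref{zR}, \eqref{sharp}, \eqref{flat} and the bound on $v$, this gives the estimates of theorem \ref{thref}. It also gives
$$\int_{I_T}\beta_0\lx1,\qquad\int_{I_T}\beta_1\lesssim\ve_1,\qquad\int_1^{t_*}\|\la x\ra^{-1}u\|_\infty\lesssim\ve_1.$$
The last bound keeps the support of $\omega$ in $|x|\leq R_0+1/2$. Proposition \ref{totenergy}, used before and after $t_1$, gives $\|\cV\|_{(4J)}\lesssim\ve t$ for $\eta$ and then $\ve$ small. Hence $\|\Gamma^{\leq J-1}z\|_2\lesssim\ve t$.

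We now interpolate, using
$$\|\Gamma^{\leq j}h\|\lesssim\|h\|^{1-j/k}\|\Gamma^{\leq k}h\|^{j/k}.$$
This holds in $L^2$ and in $\cS$, as one sees by truncating the frequencies of $D$ and $\Omega$. With \eqref{incr} and $J\gg k_0$, it gives the second line of \eqref{boot} with $C\ve$ in place of $\ve_1$. It also shows that the increments of $\Gamma^{\leq J/4}f$ on the intervals $I_T$ are summable, so $\|\Gamma^{\leq J/4}f\|_2\lesssim\ve$. Interpolating this with \eqref{weighted} on dyadic annuli improves the first line in the same way. Finally, for $t<t_1$,
$$\|\omega\|_{H^{k_0}}\lesssim\delta^{1-k_0/4J}t^{k_0/4J}\leq\delta^{0.999}\leq\delta^{0.009}t^{-11/10}\ll\ve t^{-11/10}.$$
This closes the bootstrap, and theorem \ref{locWP} shows that the reference solution is global.\qed

\section{Well-posedness for $d=2$}\label{secd2}
\begin{theo}\label{thd2}
Under assumptions \ref{ass}, the solution of \eqref{EK} exists up to the time $T_\delta=2\delta^{-3+\kappa}$.
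\end{theo}
This implies theorem \ref{main}, since the constants due to the rescaling are absorbed by changing $\kappa$. By theorem \ref{thref}, we may assume $\delta>0$ and work on $[t_1,t_2]$ with $t_2\leq T_\delta$. On this interval, $\beta=\|B\|_\infty$ and $\beta'=\|\n B\|_\infty$ satisfy
\begin{equation}\label{beta}
\beta\lx\delta^{0.54},\qquad\int\beta\lx1,\qquad\int\beta'\lesssim\sqrt\ve\,|\log\delta|.
\end{equation}

\subsection{Preparation of the equations}
A tilde denotes the difference between a quantity and its value on the reference solution. We introduce the incompressible pressure and the density that it induces,
$$\Pi=-\Delta^{-1}\p_{ij}(v_iv_j),\qquad\ell_v=(1-\Delta)^{-1}\Pi,\qquad S=\n^{\leq2}\ell_v.$$
We write $\tilde\ell=\ell_v+r$ and $\tilde u=v+U$, so that $U$ is a gradient. The acoustic unknown is
$$Z=(\n^{\leq2}r,\ts,U),\qquad W(t)=\|Z(t)\|_{H^2}+\delta^{3/2}.$$
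At $t_1$ we have $r=-\ell_v$, $U=0$ and $\ts=-v\cdot\n\ell_*$. Moreover $\|v(t_1)\|_{H^3}\lesssim\delta^{0.99}$ by \eqref{boot}. Thus $W(t_1)\lesssim\delta^{3/2}$.

In \eqref{weight}, let $Y$ be the flow of $u$ from time $t_1$, and let $\nu$ be the uniform measure on $|y|\leq R_0+1$. The bootstrap assumption is $|\ell|\leq1$ and
\begin{equation}\label{boot2}
\|\n^{\leq2}Z\|_\cX+\|Z\|_{L^2C^\eta}\leq M:=\delta^{3/2-\kappa/10}.
\end{equation}

\paragraph{Bounds on the vortex}
We have $\|u\|_\infty\lesssim\beta+\delta+\|Z\|_\infty$. So the paths are slow, and they stay in a ball of radius $R(t)\lx1+\delta t$. Set $R=\delta T_\delta$ and $\theta=\la x/R\ra$. Then
$$w^{-2}\lesssim R(t)+|x|\lesssim R\theta,\qquad\delta^2R\sim\delta^\kappa.$$
For $|x|\geq2R(t)$ we have $|\n^{\leq1}v|\lesssim\delta R(t)/|x|^2$, since $\int\omega=0$. We use \eqref{vort}, the identity $\Delta\Pi=-\tr((\n v)^2)$ and weighted multiplier bounds. For $2<p<\infty$ they give
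\begin{equation}\label{vortex}
\|\theta\n^{\leq1}v\|_p\lx\delta,\qquad\|\theta\n^{\leq2}S\|_p\lx\delta^2,\qquad\|\theta\p_tv\|_p\lx\delta(\beta+\delta).
\end{equation}
The same bounds hold in $L^2$ with $\theta^{1/2}$ in place of $\theta$.

We also need local bounds. The measure $|\omega|dx$ is at most $C\delta$ times the image of $\nu$ by the flow. The vorticity at distance at least $2$ from $x$ therefore contributes $O(\delta w(x)^2)$ to $\n^{\leq1}v$ on the unit disc $D_x$ centered at $x$. The rest of the vorticity has $L^p$ norm $O(\delta w(x)^{2/p})$, $1\leq p\leq\infty$, and it vanishes unless $w(x)^2\gtrsim1/R$. Hence
\begin{equation}\label{vloc}
|v|\lesssim\delta w,\qquad\|v\|_{W^{1,2+\eta}(D_x)}\lx\delta R^{1/2}w(x)^2\sim\delta^{\kappa/2}w(x)^2.
\end{equation}

\paragraph{Generic nonlinearities}
We distinguish three kinds of factors:
$$\text{bounded: }B,Z,v,S;\qquad\text{intermediate: }\n Z,\n v,\n S,\n^2S;\qquad\text{top: }\n^2Z.$$
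A \emph{monomial} is a product of a bounded coefficient and at least two factors, not all equal to $B$. We require that a top factor be accompanied only by bounded ones. The \emph{type} of a monomial is the list of its letters. A function is \emph{admissible} if its $\cY$ norm is $O(\delta^{3/2+\kappa/5})$. The integral of an admissible function against a function of size $M$ in $\cX$ is $O(\delta^3)$.

\begin{lemma}\label{mono}
Every monomial is admissible, except possibly those of type $BZ$ or $vv$, and those of type $vvv$ or $vS$ with no undifferentiated $v$. Type $BZ$ is $O(\beta W)$ in $L^2$, hence $\lx\sup W$ in $\cY$. All types except $vv$ are $O(\delta^{3/2})$ in $L^\infty L^2\cap L^2L^2$.
\end{lemma}
\begin{proof}
\emph{Type $Bv$.} On $I_T\times\{|x|\leq T/2\}$ we use theorem \ref{thref} and $\|w^{-1}\n^{\leq1}v\|_2\lx\delta R(t)^{1/2}$. The norm in $wL^2L^2$ is $\lx\delta(1+\delta T)^{1/2}T^{-3/5}\lesssim\delta^{1.54}$. On $|x|\geq T/2$ the norm in $L^1L^2$ is $\lx\delta(1+\delta T)/T\lesssim\delta^{1.9}$.

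\emph{Other types containing $B$.} Except for $BZ$, the $L^2$ norm is $\lx\beta\delta(\beta+\delta)$, and \eqref{beta} applies.

\emph{Only letters $Z$.} Since $\|\n Z\|_4^2\lesssim\|Z\|_\infty\|Z\|_{H^2}$, the norm in $L^1L^2$ is $\lesssim T_\delta^{1/2}M^2+T_\delta M^3\lesssim\delta^{3/2+3\kappa/10}$.

\emph{Type $vZ$.} By \eqref{vloc} and Sobolev embeddings on unit discs, the norm in $wL^2L^2$ is $\lx\delta^{\kappa/2}M$.

\emph{Other types containing $Z$.} Single out the most differentiated factor $Z$. By \eqref{vortex}, $\theta$ times the product of the others is $\lx\delta^2$ in $L^4$, and in $L^\infty$ if the selected factor is top. The norm in $wL^2L^2$ is thus $\lx\delta^2RM$.

\emph{Only letters $v,S$.} If the size is at most $\delta^4$, the norm in $wL^2L^2$ is $\lx\delta^4(RT_\delta)^{1/2}\sim\delta^{3/2+\kappa}$. If the size is $\delta^3$ and $v$ is a factor, the bound $|v|\lesssim\delta w$ gives $\delta^3T_\delta^{1/2}\sim\delta^{3/2+\kappa/2}$.

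For the last statement, all types except $vv$ are $\lx\delta^{1.54}$ in $L^\infty L^2$. For admissible monomials, the $L^2L^2$ bound follows from this and the $\cY$ bound. For the others it is immediate from \eqref{beta} and \eqref{vortex}.
\end{proof}
The proof allows any function of size $M$ in $\cX$ as a top factor. The argument for type $vZ$ applies to $h\n v$ whenever $\|\n^{\leq1}h\|_\cX\lesssim M$. Similarly, $v\otimes\p_tv$ is admissible by \eqref{vortex} and \eqref{vloc}, and so is $\p_tS$.

\paragraph{Final form of the equations}
Set $X=\p_t\ts$. The mass equation and \eqref{eqsigma} give
\begin{equation}\label{ell}
\dv U+\ts=-\widetilde{u\cdot\n\ell},\qquad X=\Delta(\tilde\mu-\Pi)+Q_1=-H^2r+Q_2.
\end{equation}
Here $Q_1,Q_2$ are sums of monomials, and those made only of $v,S$ have size at most $\delta^4$. There is no top factor in $Q_1$. By lemma \ref{mono}, $\|X\|_2\lesssim W$ and $\|X\|_\cX\lesssim M$. Conversely,
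\begin{equation}\label{recover}
\n^{\leq2}Z=m(D)(r,P_{\leq1}U,\Delta\ts,X)+O_{L^\infty L^2\cap L^2L^2}(\delta^{3/2})
\end{equation}
for a matrix of multipliers $m$.

Let $\gamma(t)=\delta^{-C\eta}(\|Z\|_{C^\eta}+\delta\beta+\delta^3)$. From \eqref{ell} and $\|\n U\|_\infty\lesssim\|U\|_\infty+\|\dv U\|_{C^\eta}$ we obtain
\begin{equation}\label{gamma}
\begin{gathered}
\|\n U\|_\infty+\delta\|\n\rho\|_{W^{1,\infty}}\lesssim\gamma,\qquad\|(\sigma,\dv u,u\cdot\n\ell)\|_\infty\lesssim\beta'+\gamma,\\
\int\gamma\lx\delta^{2\kappa/5}.
\end{gathered}
\end{equation}
In particular, a function that is $O(\gamma M)$ in $L^2$ is admissible.

We write $\equiv$ for equality up to admissible functions and terms $O(\beta'W)$ in $L^2$. Subtracting the equations of the two solutions, and using $\MQ(v\cdot\n v)=-\n\Pi$, we find
\begin{equation}\label{low}
\left\{\begin{array}{l}
\p_tr+u_*\cdot\n r+\dv U\equiv0,\\
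\p_tU+\MQ(u_*\cdot\n U)+\n\big(c_*^2r-\dv(a_*^2\n r)\big)\equiv0.
\end{array}\right.
\end{equation}
Next we use \eqref{eqtop} and \eqref{eqF}. Note that $\cP_*$ and its derivatives are $O(\beta')$. Note also that $\tr((\n v)^3)=0$, since $\n v$ is a trace free $2\times2$ matrix. We get
\begin{gather}
\p_tX+2u\cdot\n X+\varphi^{-1}\Delta(\varphi a^2\Delta\ts)-\varphi^{-1}\dv(\varphi c^2\n\ts)\equiv\p_t\tilde F,\label{top}\\
\p_t\tilde F\equiv-\dv(u\tilde F)-2\p_iv_j\p_{ij}\tilde\mu.\label{Ftilde}
\end{gather}
Since $\p_iv_j\p_{ij}\tilde\mu=\p_i(v_j\p_{ij}\tilde\mu-v_i\Delta\tilde\mu)$, lemma \ref{mono} also gives
\begin{equation}\label{Fdiv}
\p_t\tilde F=F_0+\dv F_1,\qquad\|(F_0,F_1)\|_\cY\lx\sup W.
\end{equation}
In \eqref{top}, write $u\cdot\n X=\dv(uX)-X\dv u$ and commute $\varphi$ with $\Delta$. This shows that $\p_tX+(\Delta-1)(a^2\Delta\ts)$ also has the form \eqref{Fdiv}. Therefore
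$$q=(\Delta-1)^{-1}X,\qquad\psi=q+ia\ts$$
satisfy $\|\psi\|_{H^2}\lesssim W$, $\|\n^{\leq2}\psi\|_\cX\lesssim M$ and
\begin{equation}\label{psi}
\p_t\psi=ia\Delta\psi-i\re\psi+G,\qquad\|\n G\|_\cY\lx\sup W.
\end{equation}
Indeed, $G$ is the sum of a term $(\Delta-1)^{-1}(F_0+\dv F_1)$ and of $a[\Delta,a]\ts+i(1-a)q+i\ts\p_ta$.

\subsection{The bootstrap argument}
Below, $\iint$ is an integral over $[t_1,t]\times\R^2$ with $t\leq t_2$.

\paragraph{Two momentum identities}
Let $V$ be a real vector field and $\psi_k=\p_k\psi$. We have
$$\frac d{dt}\int V\cdot\im(\bar\psi_k\n\psi_k)=\int\p_tV\cdot\im(\bar\psi_k\n\psi_k)+\im\int\p_t\bar\psi_k\,(2V\cdot\n\psi_k+\psi_k\dv V).$$
By \eqref{psi}, $\p_t\psi_k=i\dv(a\n\psi_k)-i\re\psi_k+\p_kG+O(|\n a||\n^2\psi|)$. The term $-i\re\psi_k$ contributes exactly $0$. An integration by parts gives
\begin{equation}\label{momentum}
\frac d{dt}\int V\cdot\im(\bar\psi_k\n\psi_k)=2\re\int a\,\p_iV_j\,\p_i\bar\psi_k\p_j\psi_k+\mathcal E,
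\end{equation}
$$|\mathcal E|\lesssim\int|V||\n a||\n^2\psi|^2+|(\p_tV,\n\dv V)||\n\psi||\n^2\psi|+|(V,\dv V)||\n G||\n^{\leq1}\n\psi|.$$

The next lemma replaces the missing bound on $\|\n v\|_\infty$.
\begin{lemma}\label{strain}
We have $\big|\iint\varphi\,\p_iv_j\,\p_{ij}q\,\Delta q\big|\lesssim\delta^3$.
\end{lemma}
\begin{proof}
By the Cayley-Hamilton theorem, $\Delta q\,\n^2q=(\n^2q)^2+\det(\n^2q)I$. The last term does not contribute, since $\dv v=0$. Take $V=\rho v$. By \eqref{gamma}, $a\n V=\varphi\n v+O(\gamma)$. As $q=\re\psi$, it suffices to bound
$$J_1=\re\iint a\,\p_iV_j\,\p_i\bar\psi_k\p_j\psi_k,\qquad J_2=\re\iint a\,\p_iV_j\,\p_i\psi_k\p_j\psi_k.$$
By \eqref{vortex}, $\|\theta\p_tV\|_4\lx\delta(\beta+\delta)$. Separating the times where $\beta\geq\delta$ from the others, we get
\begin{equation}\label{dtV}
\iint|\p_tV||h_1||h_2|\lx(\delta+\delta^2R)\big(\|h_1\|_{L^\infty L^4}+\|wh_1\|_{L^2L^4}\big)\|h_2\|_\cX.
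\end{equation}

For $J_1$ we use \eqref{momentum}. The boundary terms and the term with $G$ are $\lx\delta M^2$. Since $\dv V=v\cdot\n\rho$, we have $\||V||\n a|\|_\infty+\|\n\dv V\|_4\lx\gamma$. With \eqref{dtV} this gives $|J_1|\lx\delta^{2\kappa/5}M^2$, which is enough.

For $J_2$, let $\Psi^\tau=\n^2e^{\tau\Delta}\psi$, $0\leq\tau\leq1$. Then
$$\p_t\Psi^\tau=ia\p_\tau\Psi^\tau-i\re\Psi^\tau+i[\n^2e^{\tau\Delta},a]\Delta\psi+\n^2e^{\tau\Delta}G.$$
We have $\|\Psi^\tau\|_4\lesssim\tau^{-1/4}\|\n^2\psi\|_2$ and $\|\n\Psi^\tau\|_2\lesssim\tau^{-1/2}\|\n^2\psi\|_2$, with or without the weight $w$. We differentiate in time the quantity
$$\im\int_0^1\!\!\int\p_iV_j\,\Psi^\tau_{ik}\Psi^\tau_{jk}\,dx\,d\tau,$$
which is $\lx\delta M^2$ in absolute value. The term $ia\p_\tau\Psi^\tau$ gives an exact derivative in $\tau$, whose value at $\tau=0$ produces $-J_2$. After integration in $t$, the other terms are bounded as follows.
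\begin{itemize}
\item The value at $\tau=1$ and the term $\re\Psi^\tau$ are controlled by $\iint|\n V||\Psi^\tau|^2\lx\tau^{-1/2}\delta^{\kappa/2}M^2$, using \eqref{vloc}.
\item The commutator has $L^2$ operator norm $O(\tau^{-1/2}\|\n a\|_\infty)$, by inspection of its kernel. It contributes $\lx\tau^{-3/4}M^2\int\gamma$.
\item The term with $G$ is $\lesssim\tau^{-1/2}\|\n G\|_\cY\|\n V\,\Psi^\tau\|_\cX\lx\tau^{-3/4}\delta M^2$.
\item In the term with $\p_i\p_tV_j$ we integrate by parts in $x$. Then \eqref{dtV} gives $\lx\tau^{-3/4}\delta^\kappa M^2$.
\end{itemize}
All these bounds are integrable in $\tau$, so $|J_2|\lesssim\delta^3$.
\end{proof}

\paragraph{The energy estimate}
Define
$$E=\frac12\int|U|^2+c_*^2r^2+a_*^2|\n r|^2+\varphi\big(X^2+a^2|\Delta\ts|^2+c^2|\n\ts|^2\big).$$
By \eqref{recover}, $E+\delta^3\sim W^2$. We multiply the equations \eqref{low} by $c_*^2r-\dv(a_*^2\n r)$ and by $U$, and \eqref{top} by $\varphi X$. With \eqref{gamma} and \eqref{Ftilde}, this gives
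$$W(t)^2\lesssim\delta^3+\int_{t_1}^t\beta'W^2+|K_1|+|K_2|,$$
$$K_1=\iint\varphi X\dv(u\tilde F),\qquad K_2=\iint\varphi X\,\p_iv_j\p_{ij}\tilde\mu.$$

\emph{The term $K_1$.} We integrate by parts in $x$ and then in $t$:
$$K_1=-\Big[\int\varphi\tilde Fu\cdot\n\ts\Big]_{t_1}^t+\iint\tilde F\big(\p_t(\varphi u)\cdot\n\ts-Xu\cdot\n\varphi\big)+\iint\p_t\tilde F\,\varphi u\cdot\n\ts.$$
The bracket is $\lx\sup(\beta+\delta)^2\delta M$, hence $O(\delta^3)$. The functions $\tilde F\p_t(\varphi u)$ and $\tilde Fu\cdot\n\varphi$ are sums of monomials with at least three factors. Those made only of $v,S$ have size at most $\delta^4$, so all are admissible. For the last integral we use \eqref{Fdiv} and $\|\n^{\leq1}(\varphi u\cdot\n\ts)\|_\cX\lesssim\delta^{1/2}M$. Thus $|K_1|\lesssim\delta^3$.

\emph{The term $K_2$.} By \eqref{ell},
$$X=\Delta q-q,\qquad\n^2\tilde\mu=\n^2q-\n^2\Delta^{-1}q-\n^2\Delta^{-1}Q_1+\n^2\Pi.$$
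The main term is the one of lemma \ref{strain}. The products $q\n v$ and $\n v\,\n^2\Delta^{-1}q$ are admissible, like type $vZ$.

The product $\n v\,\n^2\Delta^{-1}Q_1$ is admissible too. Indeed, the monomials of $Q_1$ that contain $B$ are $\lx\beta\delta$ in $L^3$, and they contribute $\lx\delta^2$ in $L^1L^2$. The others, multiplied by $\theta^{-1/2}\lesssim R^{1/2}w$, are $\lx R^{1/2}\delta M$ in $L^2L^3$. Since $\theta^{-3/2}\in A_3$ and $\|\theta\n v\|_6\lx\delta$, they contribute $\lx\delta^2RM$ in $wL^2L^2$.

In the term with $\Pi$ we can replace $\varphi$ by $1$, by lemma \ref{mono}. Then
\begin{align*}
\iint X\p_iv_j\p_{ij}\Pi={}&-\Big[\int\p_iv_j\,\p_i\Pi\,\p_j\ts\Big]_{t_1}^t\\
&+\iint\p_iv_j\,\p_i\p_t\Pi\,\p_j\ts-\iint\p_tv_j\,\p_i(\p_i\Pi\,\p_j\ts).
\end{align*}
The bracket is $\lx\delta^3M$. We have $\n\p_t\Pi=-2\MQ(\p_tv\cdot\n v)$. By \eqref{vortex}, the coefficients of $\n\ts$ and $\n^2\ts$, multiplied by $\theta^{1/2}$, are $\lx\delta^3(\beta+\delta)$ in $L^2$. They are thus admissible, and $|K_2|\lesssim\delta^3$.

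Gronwall's lemma and \eqref{beta} give $W\lesssim\delta^{3/2-C\sqrt\ve}$. For $\ve$ small depending on $\eta$, we conclude that
\begin{equation}\label{W}
\sup W\lx\delta^{3/2}.
\end{equation}

\paragraph{The dispersive estimate}
Set $y_0=r-iH^{-1}\dv U$ and $y=\ts-iHr$. Then
\begin{align*}
(\p_t+iH)y_0&=(\p_tr+\dv U)-iH^{-1}\dv\big(\p_tU+\n(1-\Delta)r\big),\\
(\p_t+iH)y&=Q_2+iH\p_t\ell_v.
\end{align*}
By \eqref{low}, lemma \ref{mono} and \eqref{W}, the right hand sides are $\lx\delta^{3/2}$ in $\cY$. Lemma \ref{locdecay} then bounds $\n^{\leq2}r$, $\ts$ and $P_{\leq1}U$ in $\cX\cap\cS$. The high frequencies of $U$ are recovered from \eqref{ell}, and so is $q=-\Delta r+(\Delta-1)^{-1}Q_2$. Moreover
$$\|Z\|_{C^\eta}\lesssim T_\delta^{3\eta}\|Z\|_{1/\eta}+T_\delta^{-1/2}\|Z\|_{H^2},$$
as one sees by cutting at frequency $T_\delta$. Hence
\begin{equation}\label{strich}
\|\psi\|_\cX+\|Z\|_\cX+\|Z\|_{L^2C^\eta}\lx\delta^{3/2}.
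\end{equation}

\paragraph{Local decay at top order}
The function $\zeta(x)=\la x\ra-\la x\ra^{1-\eta}$ satisfies $\n^2\zeta\geq\eta(1-\eta)\la x\ra^{-1-\eta}I$. We apply \eqref{momentum} with
$$V=\int\n\zeta(x-Y(t,y))\,d\nu(y).$$
Then $|V|\lesssim1$, $|(\p_tV,\n V,\n^2V)|\lesssim w^2$, and $w^2I\lesssim T_\delta^\eta\n V+T_\delta^{-1}I$. The functions $\n G$ and $\n a\,\n^2\psi$ are $\lx\delta^{3/2}$ in $\cY$. So $\Lambda=\|\n^{\leq2}\psi\|_\cX$ satisfies
$$\Lambda^2\lx\delta^3+\delta^{3/2}\Lambda+\|w\n\psi\|_{L^2L^2}\Lambda.$$
An integration by parts and \eqref{strich} give $\|w\n\psi\|_{L^2L^2}^2\lx\delta^{3/2}\Lambda$. Hence $\Lambda\lx\delta^{3/2}$. This controls $X$ and $\Delta\ts$ in $\cX$, and \eqref{recover} yields $\|\n^{\leq2}Z\|_\cX\lx\delta^{3/2}$.

\paragraph{End of proof}
The left hand side of \eqref{boot2} is thus $O(\delta^{3/2-C\eta})\leq M/2$, and $|\ell|\leq1/2$. By continuity, \eqref{boot2} holds as long as the solution exists and $t\leq T_\delta$. On this interval $\log\rho$, $\n\rho$, $\n^2\rho$ and $\n\MQ u$ are bounded.

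It remains to see that $\n v$ stays finite. As for the planar Euler equations \cite{MB}, we have
$$\|\n v\|_\infty\lesssim\log(2+\|\n(\omega/\rho)\|_\infty),\qquad\|\n(\omega/\rho)(t)\|_\infty\lesssim\exp\int_{t_1}^t\|\n u\|_\infty.$$
Gronwall's lemma bounds $\|\n u\|_\infty$ on bounded time intervals. By theorem \ref{locWP}, the solution exists up to $T_\delta$.\qed

\appendix
\section{The total energy estimate}\label{appenergy}
We prove proposition \ref{totenergy} with the gauge method of \cite{BDD}, in the form used in \cite{AH}.

\paragraph{A product rule}
Give weight $1$ to $\p_j$ and weight $4$ to $\Omega$. Consider a product of at least two derivatives of components of $\cV$, with weights $s_i\leq s-1$ and $\sum s_i\leq s+2$. We claim that its $L^2$ norm is $O(\beta_0\|\cV\|_{(s-1/2)})$.

Let $\Theta_\Lambda$, $\Lambda\geq1$, be the dyadic blocks associated with the cutoffs $\chi(D/\Lambda)\chi(|\Omega|/\Lambda^4)$. On such a block, a derivative of weight $k$ costs $\Lambda^k$ in any $L^p$. Also $\|\Theta_\Lambda\cV\|_\infty\lesssim\Lambda^{-5}\beta_0$. Decompose each factor, and put the one with the largest $\Lambda$, say the first, in $L^2$. The product is bounded by
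$$\beta_0\sum_\Lambda\Lambda^{s_1+\sum_{i>1}(s_i-4)_+}\|\Theta_\Lambda\cV\|_2.$$
The exponent is at most $s-1$, which proves the claim.

\paragraph{Equation on the derivatives}
The function $\Phi=\phi+il$ satisfies
$$\p_t\Phi+v\cdot\n\Phi+\tfrac12\n\Phi\cdot\n\Phi+ia\Delta\Phi+g=-\pi,\qquad\n\pi=\n|v|^2/2+\MQ(\omega u^\perp).$$
Take $L=\Delta^{2J}$ with $b=\rho a^s$, or $L=\Omega^J$ with $b=\rho$. Since $\n l=a\n\rho/\rho$, the Leibniz rule gives, with $g_l=dg/dl>0$,
$$D_tL\Phi+i\frac ab\dv(b\n L\Phi)+g_lLl=R_L.$$
Up to the projector $\MQ$ and bounded coefficients, $\n R_L$ and $\im R_L$ are sums of products of at least two derivatives of $\cV$. Their weights are at most $s$, and the total weight is at most $s+2$.

If no factor has weight $s$, the product rule applies. Otherwise there are two cases. Either another factor is a component of $(\n\cV,\n^2\cV,v)$, which is $O(\beta_1)$. Or the factor of weight $s$ is a derivative of $\n v$. In that case its product with $\la x\ra$ is $O(\|\omega\|_{H^s})$ in $L^2$, because $\omega$ has compact support and mean zero. Therefore
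$$\|(\n R_L,\im R_L)\|_2\lesssim\beta_1\|\cV\|_{(s)}+\beta_0\|\cV\|_{(s-1/2)}.$$

\paragraph{Conclusion}
Let $e_0=\|\cV(t_0)\|_{(s)}$. The conservation of energy and \eqref{vort} give $\|\cV\|_2\lesssim e_0$. Set
$$\mathcal H=e_0^2+\|\omega/\rho\|_{H^s}^2+\sum_L\int b\Big(|\n L\Phi|^2+\frac{g_l}a|Ll|^2\Big).$$
As $\|(v,\n v)\|_{(s)}\lesssim\|\omega\|_{H^s}$, we have $\mathcal H\sim e_0^2+\|\cV\|_{(s)}^2$.

Let $A_1=\dv(b\n L\phi)$ and $A_2=-\dv(b\n Ll)+bg_lLl/a$. The principal parts of $\p_tL\phi$ and $\p_tLl$ are $-aA_2/b$ and $-aA_1/b$. In $\mathcal H'$ they are multiplied by $-2A_1$ and $2A_2$ respectively, so they cancel. The transport terms and the time derivatives of the coefficients contribute $O(\beta_1\mathcal H)$. So does $\|\omega/\rho\|_{H^s}^2$, by the usual tame estimate for \eqref{vort}. By interpolation,
$$\mathcal H'\lesssim\beta_1\mathcal H+\beta_0\,e_0^{1/2s}\,\mathcal H^{1-1/4s}.$$
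Thus $y=(\mathcal H/e_0^2)^{1/4s}$ satisfies $y'\lesssim\beta_1y+\beta_0$, and the proposition follows.\qed

\section{Control of the quadratic terms}\label{appnf}
We prove lemma \ref{nf}. Let $\xi_1,\xi_2$ be the frequencies of $y_1,y_2$, and $\xi_0=-\xi_1-\xi_2$. Extend $H(s)=s\la s\ra$ as an odd function on $\R$. The resonance function is $\Xi=\sum H(s_j)$, where $s_j=\pm|\xi_j|$. Set
$$\varpi=s_0s_1s_2,\qquad\Sigma=s_0+s_1+s_2,\qquad\Sigma_j=\Sigma-2s_j.$$

\paragraph{An algebraic identity}
Let $\mathcal O$ be the ring of smooth functions of $(s_0,s_1,s_2)\in\R^3$ whose derivatives all have polynomial growth. For $\{j,k,k'\}=\{0,1,2\}$, the quotient $d_j=(H(s_k)+H(s_{k'}))/(s_k+s_{k'})$ is an average of $H'\geq1$. We have $\Xi=s_j(\la s_j\ra+d_j)+d_j\Sigma_j$, so $s_j\in\mathcal O\Xi+\mathcal O\Sigma_j$. Multiplying these three relations,
$$\varpi\in\mathcal O\Xi+\mathcal O\Sigma_0\Sigma_1\Sigma_2.$$
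Next, $H(s_1+s_2)-H(s_1)-H(s_2)=d\,s_1s_2(s_1+s_2)$, where
$$d=\frac12\int_{[-1/2,1/2]^3}H'''\big(\tau_1s_1+\tau_2s_2+\tau_3(s_1+s_2)\big)d\tau.$$
Since $H'''=3\la s\ra^{-5}$, $d$ is invertible in $\mathcal O$. Also $\Xi\in d\varpi+\mathcal O\Sigma$, so $\varpi\in\mathcal O\Xi+\mathcal O\Sigma$. Finally, the law of cosines and Heron's formula give
$$\Sigma_0\Sigma_1\Sigma_2=-2\varpi\Big(1+\sum_{j<k}\frac{\xi_j\cdot\xi_k}{s_js_k}\Big),\qquad\Sigma\Sigma_0\Sigma_1\Sigma_2=4(\xi_1\wedge\xi_2)^2.$$
We multiply the first relation for $\varpi$ by $\varpi$, and insert the second one in the term $\varpi\Sigma_0\Sigma_1\Sigma_2$. This gives
\begin{equation}\label{identity}
1=\frac{b_1}\varpi\,\Xi+\frac{b_2}{\varpi^2}(\xi_1\wedge\xi_2)^2,
\end{equation}
where $b_1,b_2$ are polynomials in the $\xi_j/|\xi_j|$ with coefficients in $\mathcal O$.

\paragraph{Multiplier bounds}
Call a function of three independent variables $\xi_j$ \emph{regular} if it is supported in $|\xi_j|\sim\lambda_j$ (with $\lambda_0=\lambda$), and if its derivatives of order at most $10$ in the variables $\xi_j/\lambda_j$ are $O(\la\Lambda\ra^C)$. Such a function is a superposition of exponentials $e^{i\sum x_j\cdot\xi_j/\lambda_j}$, with a density whose moments of order $0$ and $1$ are $O(\la\Lambda\ra^C)$. The corresponding bilinear operator is thus an average of translated products.

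Multiply the symbol of $P_\lambda|D|Q$ by \eqref{identity}. The first term is $i\Xi$ times a symbol that defines $\mathcal B$. This symbol is $(\lambda_1\lambda_2)^{-1}$ times a regular function, so H\"older's inequality gives the bound on $\mathcal B$.

The second term defines $\mathcal W$. Since $\xi_1\wedge\xi_2=\xi_2\wedge\xi_0=\xi_0\wedge\xi_1$, we can write one of the two wedge products with the two smallest frequencies. The symbol of $\mathcal W$ is then $(\xi_1\wedge\xi_2)/(\lambda_1\lambda_2\Lambda)$ times a regular function. It remains to estimate $\n y_1\wedge\n y_2(\cdot+e)$, with $e=x_2/\lambda_2-x_1/\lambda_1$. On $|x|\leq T/2$ we use H\"older's inequality. On $|x|\geq T/2$ we use
$$|x|\,|\n y_1\wedge\n y_2(\cdot+e)|\leq|\Omega y_1||\n y_2(\cdot+e)|+|\n y_1|\big(|\Omega y_2|+|e||\n y_2|\big)(\cdot+e).$$
As $\lambda_1\lambda_2|e|\leq\Lambda(|x_1|+|x_2|)$, Bernstein's inequality gives the bound on $\mathcal W$.\qed

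\end{document}
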